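# A sharp bound on the efficiency at maximum power of heat engines driven by finite reservoirs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far a stochastic engine fed by finite reservoirs can exceed the Curzon–Ahlborn efficiency. The working medium is an arbitrary network of states with Kramers rates, and each reservoir exchanges heat with a thermostat. We reduce the maximization of power, over all energies and periodic protocols, to a problem with infinite reservoirs at two effective temperatures. For every network and all thermal conductances, we prove that the efficiency at maximum power is at most that of a two-state engine between infinite reservoirs. For any number of interacting units we solve the optimization exactly. Their efficiency at maximum power always exceeds the Curzon–Ahlborn value of the thermostats, but finite reservoirs reduce this excess.

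## I. Introduction

The Curzon–Ahlborn (CA) efficiency $\eta_{CA}=1-\sqrt{T_1/T_2}$ is the usual benchmark for an engine working at maximum power between temperatures $T_1<T_2$ [1]. Under tight coupling and suitable symmetry, it is universal to second order in the Carnot efficiency $\eta_c$ [2,3]. It is not a bound. Feynman's ratchet [4], quantum dots [5] and two-level cycles [6] exceed it, and low-dissipation cycles can approach $\eta_c/(2-\eta_c)$ [7]. Less is known far from equilibrium for media with many states. Interacting engines have been studied model by model [8–11], or by numerical searches over networks [12].

Finite reservoirs add a further difficulty, because their temperatures respond to the engine. Thermal contacts are known to shift the efficiency at maximum power of a thermoelectric generator [13]. Mamede, Moreira, Mitchison and Fiore [14] formulated stochastic engines whose finite reservoirs are sustained by thermostats. They numerically optimized two of the four energy parameters of a pair of interacting units. At small conductance, the efficiency exceeded the CA value computed from the reservoir temperatures, and they attributed this to finite size. Their work leaves open how large the excess can be, whether the higher CA value of the thermostats is also exceeded, and what happens with more units.

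Here we answer these questions for the fully optimized engine, in the simultaneous-contact setting (Scenario II) of Ref. [14]. The central result, Eq. (20), is a sharp upper bound valid for every network of states. For arbitrarily many interacting units we obtain the exact optimum and the entire power–efficiency frontier. We also bound the effect of reservoir fluctuations on the power. Longer proofs are in the Supplemental Information (SI).

## II. Thermodynamics of finite reservoirs

*Model.*—The medium has $N\ge2$ states forming a connected network. The couplings $\Gamma_{ij}=\Gamma_{ji}\ge0$ are the same for both reservoirs. State $i$ has energy $\varepsilon_{\nu i}$ in transitions caused by reservoir $\nu$, whose temperature is $\tilde T_\nu$. With $k_B=1$,

$$\dot p_i=\sum_{\nu,j}J^{(\nu)}_{ij},\qquad J^{(\nu)}_{ij}=\omega^{(\nu)}_{ij}p_j-\omega^{(\nu)}_{ji}p_i,\qquad \omega^{(\nu)}_{ij}=\Gamma_{ij}\,e^{-(\varepsilon_{\nu i}-\varepsilon_{\nu j})/2\tilde T_\nu}.\tag{1}$$

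Reservoir $\nu$ has heat capacity $C_\nu$ and is linked by a conductance $\kappa_\nu$ to a thermostat at $T_\nu$:

$$C_\nu\frac{d\tilde T_\nu}{dt}=-\dot Q_\nu-\kappa_\nu(\tilde T_\nu-T_\nu),\qquad \dot Q_\nu=\sum_{i<j}(\varepsilon_{\nu i}-\varepsilon_{\nu j})J^{(\nu)}_{ij}.\tag{2}$$

The value $\kappa_\nu=\infty$ denotes an infinite reservoir, with $\tilde T_\nu=T_\nu$. We write $r=T_1/T_2<1$ and $\theta_0=(1-r)/(1+r)$.

We allow the energies to vary periodically and consider periodic solutions, which include steady states. With $\langle\cdot\rangle$ the average over a period, the *output* power is $P=\langle\dot Q_1+\dot Q_2\rangle$ and the efficiency is $\eta=P/\langle\dot Q_2\rangle$.

The maximum power $P_{mP}$ is the supremum of $P$ over energies, protocols and heat capacities, at fixed $\Gamma_{ij}$, $T_\nu$ and $\kappa_\nu$. If some $\kappa_\nu$ is finite, all maximizing sequences have the same limiting efficiency $\eta_{mP}$ (SI A). If both are infinite, a steady state attains $P_{mP}$, and $\eta_{mP}$ denotes the efficiency of any such state.

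*Steady states.*—We parametrize the energies by

$$\varepsilon_{1i}=2\tilde T_1(u_i+v_i),\qquad \varepsilon_{2i}=2\tilde T_2(u_i-v_i),\tag{3}$$

and call $(u,v)$ a design. Let $a_{ij}=u_i-u_j$ and $b_{ij}=v_i-v_j$. The total rate from $j$ to $i$ is $2\Gamma_{ij}e^{-a_{ij}}\cosh b_{ij}$, so the stationary distribution is $\pi_i\propto e^{-2u_i}$ on any network.

With $w_{ij}=4\Gamma_{ij}\sqrt{\pi_i\pi_j}$, the currents are $J^{(2)}_{ij}=-J^{(1)}_{ij}=\frac12w_{ij}\sinh b_{ij}$. Hence $\dot Q_2=\tilde T_2(A-D)$ and $\dot Q_1=-\tilde T_1(A+D)$, where

$$A=\sum_{i<j}w_{ij}\,a_{ij}\sinh b_{ij},\qquad D=\sum_{i<j}w_{ij}\,b_{ij}\sinh b_{ij}.\tag{4}$$

Between infinite reservoirs this gives $P=(T_1+T_2)(\theta_0A-D)$. We therefore introduce the convex function

$$\phi(\theta)=\max_{u,v}\,(\theta A-D),\qquad 0\le\theta<1.\tag{5}$$

The maximum is attained (SI C).

*Effective temperatures.*—Take any $0<\Theta_1\le\Theta_2$ and set $\theta=(\Theta_2-\Theta_1)/(\Theta_2+\Theta_1)$. In SI A we show that every protocol obeys

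$$P\le(\Theta_1+\Theta_2)\,\phi(\theta)+\sum_\nu\kappa_\nu\big(\sqrt{T_\nu}-\sqrt{\Theta_\nu}\big)^2,\tag{6}$$

and that $P_{mP}$ equals the minimum of the right-hand side. If $\kappa_\nu=\infty$, one sets $\Theta_\nu=T_\nu$ and omits that term of the sum.

The minimum is located by the condition

$$\sqrt r=\sqrt{\frac{1-\theta}{1+\theta}}\;\frac{1-(A+D)/\kappa_1}{1+(A-D)/\kappa_2},\qquad A=\phi'(\theta),\quad D=\theta A-\phi(\theta).\tag{7}$$

At a corner of $\phi$, the symbol $\phi'$ stands for the slope of a supporting line. The solution has $0<\theta\le\theta_0$, and $\theta=\theta_0$ only for two infinite reservoirs. The optimal reservoir temperatures and the minimizing $\Theta_\nu$ are

$$\tilde T_1^*=\frac{T_1}{1-(A+D)/\kappa_1},\qquad \tilde T_2^*=\frac{T_2}{1+(A-D)/\kappa_2},\qquad \Theta_\nu=\frac{(\tilde T_\nu^*)^2}{T_\nu}.\tag{8}$$

Away from corners, a steady state attains $P_{mP}$ for any heat capacities. At a corner, $P_{mP}$ is approached by alternating two designs. In both cases,

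$$\frac{1-\eta_{mP}}{1-\eta_{CA}}=\sqrt{\frac{1-\theta}{1+\theta}}\;\frac{A+D}{A-D}.\tag{9}$$

The right-hand side is the value of the same ratio between *infinite* reservoirs at $\Theta_1$ and $\Theta_2$. An optimized engine with finite reservoirs can thus exceed $\eta_{CA}$ only if it exceeds the CA value with infinite reservoirs at these effective temperatures.

## III. Main Results

*Two-state engines.*—For two states with coupling $\Gamma$ we have $\phi=2\Gamma f$, where

$$f(\theta)=\max_{a,b}\frac{g(a,b)}{\cosh a},\qquad g(a,b)=(\theta a-b)\sinh b.\tag{10}$$

The function $f$ is smooth. Up to an overall sign, its maximizer is the unique positive solution of

$$\tanh a_\theta\,\tanh b_\theta=\theta,\qquad a_\theta\tanh a_\theta=1+b_\theta\coth b_\theta .\tag{11}$$

The quantities entering Eq. (7) are then

$$(A,D)=2\Gamma\,\frac{\sinh b_\theta}{\cosh a_\theta}\,(a_\theta,b_\theta),\tag{12}$$

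and Eq. (9) becomes

$$\eta_{mP}=1-\sqrt r\,R(\theta),\qquad R(\theta)=\sqrt{\frac{1-\theta}{1+\theta}}\;\frac{a_\theta+b_\theta}{a_\theta-b_\theta}.\tag{13}$$

We prove in SI B that $R$ decreases strictly from $R(0)=1$. Therefore, at all temperatures and conductances,

$$\eta_{CA}<\eta_{mP}\le\eta_+\equiv1-\sqrt r\,R(\theta_0).\tag{14}$$

Here $\eta_+$ is the efficiency at maximum power of the two-state engine between infinite reservoirs.

The right-hand side of Eq. (7) decreases with $\theta$ and increases with each $\kappa_\nu/\Gamma$. Hence $\eta_{mP}$ is *strictly increasing in each conductance*. It tends to $\eta_+$ when both conductances diverge. It tends to $\eta_{CA}$ when either vanishes, because Eq. (7) then forces $\theta\to0$.

For small $\theta$,

$$R(\theta)=1-\frac{6-a_0^2}{24}\,\theta^3+O(\theta^5),\qquad a_0\tanh a_0=2,\quad a_0\approx2.065 .\tag{15}$$

Near equilibrium, then, $\eta_+-\eta_{CA}=(6-a_0^2)\eta_c^3/192+O(\eta_c^4)$.

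*Interacting units.*—On any network, $w_{ij}=2\Gamma_{ij}(\pi_i+\pi_j)/\cosh a_{ij}$. Applying Eq. (10) to each edge gives

$$\phi(\theta)\le2\gamma f(\theta),\qquad \gamma=\max_i\sum_{j\ne i}\Gamma_{ij}.\tag{16}$$

Now consider $M$ two-state units that flip one at a time with coupling $\Gamma$. Their energies may be arbitrary functions of the $2^M$ configurations, so interactions of any range and order are allowed. The three-state engine of Ref. [14] has $M=2$, with its two singly excited configurations lumped together.

Here $\gamma=M\Gamma$, and identical independent units saturate Eq. (16), since each of their transitions can have $(a,b)=\pm(a_\theta,b_\theta)$. Thus $\phi=2M\Gamma f$, and **Eqs. (12)–(15) hold for $M$ interacting units with $\Gamma$ replaced by $M\Gamma$.** Neither interactions nor periodic driving can raise the maximum power. The optimal steady state of independent units is linearly stable (SI B). Gains from interactions, such as those in Refs. [8,9,11], must therefore involve other conditions, for example parameters held fixed or a different objective.

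Independent units are also optimal at each prescribed efficiency. The maximum power at given $\eta\in(0,\eta_c)$ is traced, as $\theta$ varies with $A+D<\kappa_1$, by

$$\eta=1-r\,\frac{a_\theta+b_\theta}{a_\theta-b_\theta}\,\frac{1+(A-D)/\kappa_2}{1-(A+D)/\kappa_1},\qquad P=\frac{\eta\,T_2(A-D)}{1+(A-D)/\kappa_2}.\tag{17}$$

To see this, multiply $T_1$, $\tilde T_1$ and all $\varepsilon_{1i}$ by a factor $\mu$. This maps solutions to solutions and multiplies $\dot Q_1$ by $\mu$. Choose $\mu$ so that the given $\theta$ solves Eq. (7) with $r$ replaced by $\mu r$. The corresponding design then maximizes $\langle\dot Q_2+\mu\dot Q_1\rangle=\langle\dot Q_2\rangle[1-\mu(1-\eta)]$, and the maximum is positive. No protocol with the same $\eta$ can have larger $\langle\dot Q_2\rangle$.

Reference [14] compares $\eta_{mP}$ with $\tilde\eta_{CA}=1-(\tilde T_1^*/\tilde T_2^*)^{1/2}$, which is at most $\eta_{CA}$. By Eq. (8), $\tilde T_1^*/\tilde T_2^*=[r(1-\theta)/(1+\theta)]^{1/2}<\sqrt r$. Since $D>0$, we also have $\eta_{mP}<1-\tilde T_1^*/\tilde T_2^*$. Hence

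$$1<\eta_{mP}/\tilde\eta_{CA}<1+r^{1/4}.\tag{18}$$

The upper value is approached as either conductance vanishes. For the fully optimized engine, this large ratio arises because the benchmark $\tilde\eta_{CA}$ drops. The efficiency itself decreases as the conductance is lowered.

*Arbitrary networks.*—For a general network, the optimal design has no simple form and different transitions work at different points. Nevertheless, we prove in SI C that every supporting line of $\phi$ satisfies

$$\frac DA\ge\frac{b_\theta}{a_\theta}.\tag{19}$$

Since $2D$ is the entropy production of the medium, this says that no optimal network dissipates less, relative to the entropy it carries, than the optimal two-state engine.

Combining Eqs. (9) and (19) with the monotonicity of $R$ gives the main result. **For every network, all $T_1<T_2$ and all $\kappa_1,\kappa_2\in(0,\infty]$,**

$$\boxed{\;\eta_{mP}\;\le\;1-\sqrt r\,R(\theta)\;\le\;\eta_+\;<\;\frac{\eta_c^2}{\eta_c-(1-\eta_c)\ln(1-\eta_c)}\;}\tag{20}$$

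The first bound needs no knowledge of the network, because $\theta$ follows from the four temperatures through $(1-\theta)/(1+\theta)=(\tilde T_1^*/\tilde T_2^*)^2/r$. It is an equality for interacting units. The second bound is an equality for infinite reservoirs. Thus $\eta_+$ is the best possible bound depending only on $T_1/T_2$.

The last expression is the efficiency that Tu derived for Feynman's ratchet [4]. Here it bounds the entire class of networks. At $r=1/2$, a ratio used in Ref. [14], it equals $0.2953\ldots$, while $\eta_{CA}=0.2928\ldots$. No network can then exceed $\eta_{CA}$ by as much as $0.0025$ at maximum power.

The lower bound in Eq. (14) does not extend to all networks. For a star between infinite reservoirs, $\eta_{mP}\to0$ as the number of leaves grows (SI C).

*Fluctuating reservoirs.*—Equation (2) neglects temperature fluctuations. To include them, give reservoir $\nu$ a random energy $E_\nu>0$ and a density of states proportional to $E_\nu^{C_\nu-1}$, with $C_\nu>2$ and $\kappa_\nu<\infty$. The thermostat acts through the Itô equation

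$$dE_\nu=\kappa_\nu(T_\nu-E_\nu/C_\nu)\,dt+\sqrt{2\kappa_\nu T_\nu E_\nu/C_\nu}\;dW_\nu ,\tag{21}$$

whose stationary law is canonical. A jump $j\to i$ changes $E_\nu$ to $E_\nu'=E_\nu-\varepsilon_{\nu i}+\varepsilon_{\nu j}$. It occurs at rate $\Gamma_{ij}(E_\nu'/E_\nu)^{(C_\nu-1)/2}$, provided $E_\nu'>0$. These rates obey microcanonical detailed balance and reduce to Eq. (1) at large $C_\nu$.

Under the regularity assumptions stated in SI D, any protocol for $M$ interacting units obeys

$$P\le P_{mP}+\Big(\frac{\kappa_1}{C_1}+\frac{\kappa_2}{C_2}\Big)\big(\sqrt{T_2}-\sqrt{T_1}\big)^2,\tag{22}$$

where $P_{mP}$ is the optimum found above. The bound involves no expansion in $1/C_\nu$.

## IV. Conclusion

For Kramers engines driven by finite reservoirs, the sharp bound on the efficiency at maximum power is the two-state value $\eta_+$, whatever the size and structure of the network. Any number of interacting units exceed the CA efficiency of the thermostats at maximum power. The excess originates in the working medium, and finite reservoirs reduce it monotonically.

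The proofs require Kramers rates, equal couplings to both reservoirs, and optimization over all energies. An engine optimized over fewer parameters need not obey Eq. (20). When Eq. (7) selects a corner of $\phi$, the bound concerns the optimum over periodic protocols, and we have not proved it for the best steady state alone. The microcanonical resetting of Scenario I in Ref. [14] is not treated. Unequal couplings and other rate laws are natural next cases.

---

# Supplemental Information

Section A derives the effective temperatures. Sections B and C treat two-state engines and arbitrary networks, and Sec. D treats fluctuating reservoirs. Throughout,

$$\Theta_*=\Theta_2(1-\theta)=\Theta_1(1+\theta)$$

is the harmonic mean of $\Theta_1$ and $\Theta_2$.

## A. Maximum power with finite reservoirs

Imposing entropy balance with a multiplier is a standard device of finite-time thermodynamics [15]. For a single two-level system between infinite baths, a related optimality result for infinitesimal cycles is given in Ref. [16].

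### 1. Upper bound

At a given time, write $p_i=e^{-2u_i}$. Define $v^{(1)}$ and $v^{(2)}$ by $\varepsilon_{1i}=2\tilde T_1(u_i+v^{(1)}_i)$ and $\varepsilon_{2i}=2\tilde T_2(u_i-v^{(2)}_i)$. Let $A_\nu,D_\nu$ be the sums (4) for the design $(u,v^{(\nu)})$. With $H=-\sum_ip_i\ln p_i$, Eq. (1) gives

$$\dot Q_2/\tilde T_2=A_2-D_2,\qquad \dot Q_1/\tilde T_1=-A_1-D_1,\qquad \dot H=A_2-A_1 .$$

Consequently,

$$\sum_\nu\Theta_\nu\frac{\dot Q_\nu}{\tilde T_\nu}-\Theta_*\dot H=\sum_\nu\Theta_\nu(\theta A_\nu-D_\nu)\le(\Theta_1+\Theta_2)\phi(\theta).\tag{A1}$$

Next multiply Eq. (2) by $1-\Theta_\nu/\tilde T_\nu$ and average over a period. The term containing $C_\nu$ is a total derivative and drops out. Completing the square gives

$$\langle\dot Q_\nu\rangle-\Theta_\nu\Big\langle\frac{\dot Q_\nu}{\tilde T_\nu}\Big\rangle=\kappa_\nu\big(\sqrt{T_\nu}-\sqrt{\Theta_\nu}\big)^2-\kappa_\nu\Big\langle\frac{(\tilde T_\nu-\sqrt{T_\nu\Theta_\nu})^2}{\tilde T_\nu}\Big\rangle.\tag{A2}$$

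Summing over $\nu$ and using Eq. (A1) with $\langle\dot H\rangle=0$ proves Eq. (6).

### 2. Attainment

Consider the pairs $(\theta,A)$ for which $A$ is the slope of a supporting line of $\phi$ at $\theta$. By convexity they form a connected curve on which both coordinates are nondecreasing. It starts at $(0,0)$, because $0\le\phi\le2\gamma f=O(\theta^2)$.

Along the curve $dD=\theta\,dA$, so both $A+D$ and $A-D$ increase with $A$. If some $\kappa_\nu$ is finite, the right-hand side of Eq. (7) therefore decreases strictly from 1 while it is positive, and it reaches or tends to 0. So Eq. (7) has a unique solution, and this solution has $A+D<\kappa_1$ and $0<\theta<\theta_0$. For two infinite reservoirs, $\theta=\theta_0$.

With the definitions (8), Eq. (7) says that $\Theta_1/\Theta_2=(1-\theta)/(1+\theta)$, as required.

If $\phi$ is differentiable at $\theta$, any maximizer of Eq. (5) has the prescribed $A$ and $D$. Inserting it in Eq. (3) with $\tilde T_\nu=\tilde T_\nu^*$ gives a steady state of Eqs. (1) and (2). In this state Eq. (A1) is an equality and the last term of Eq. (A2) vanishes, so Eq. (6) is saturated.

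At a corner, $(A,D)$ is a convex combination of the limits of the values taken by maximizers at $\theta'\to\theta^\pm$. Hold the ratios $\varepsilon_{\nu i}/\tilde T_\nu$ at the values of two such maximizers in turn, for long times in the appropriate proportion. Equation (1) then decouples from Eq. (2), and the averages of $\dot S_\nu=\dot Q_\nu/\tilde T_\nu$ come arbitrarily close to $-(A+D)$ and $A-D$.

Equation (2) becomes the linear equation $C_\nu\,d\tilde T_\nu/dt=\kappa_\nu T_\nu-(\kappa_\nu+\dot S_\nu)\tilde T_\nu$. Because $\kappa_\nu+\langle\dot S_\nu\rangle>0$, it has a positive periodic solution. As $C_\nu\to\infty$ at fixed period, this solution tends uniformly to $\kappa_\nu T_\nu/(\kappa_\nu+\langle\dot S_\nu\rangle)$. The bound (6) is thus approached arbitrarily closely.

Finally, along any maximizing sequence the last term of Eq. (A2) tends to zero. By Jensen's inequality, $\langle\tilde T_\nu\rangle\to\tilde T_\nu^*$ for each finite $\kappa_\nu$. This fixes the limit of $\langle\dot Q_\nu\rangle=\kappa_\nu(T_\nu-\langle\tilde T_\nu\rangle)$. Together with $P\to P_{mP}$, it fixes both heat currents, so that

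$$1-\eta_{mP}=\frac{\tilde T_1^*(A+D)}{\tilde T_2^*(A-D)}.$$

Substituting $\tilde T_\nu^*=\sqrt{T_\nu\Theta_\nu}$ gives Eq. (9).

## B. The two-state engine

### 1. Optimal design

The function $g$ is positive only when $b$ lies between $0$ and $\theta a$. Hence

$$g(a,b)\le\theta|a|\sinh(\theta|a|),\tag{B1}$$

and the maximum in Eq. (10) is attained at a critical point, which we may take with $a,b>0$.

Put $s=\tanh b$, $\tau=\tanh a$ and $c=b\coth b$. The critical-point equations are $\theta a-b=s$ and $\theta=\tau s$, which are equivalent to Eq. (11). The relation $a\tau=1+c$ makes $a$ a smooth increasing function of $b$, with $a>1+c>b$. So $\theta=\tau s$ increases from 0 to 1 with positive derivative, and the solution is unique and smooth in $\theta$. It satisfies

$$\frac ba=\frac{\theta c}{1+c},\qquad f=\frac{s\sinh b}{\cosh a}=O(\theta^2).\tag{B2}$$

### 2. Monotonicity of $R$

Primes in this subsection denote $d/db$. Since $c-b=2b/(e^{2b}-1)\ge e^{-2b}$, we have

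$$2\cosh a>e^{1+c}\ge e^{1+b}(1+e^{-2b})=2e\cosh b .\tag{B3}$$

Thus $q=\sinh b/\cosh a$ obeys $q^2<s^2/e^2<s^2/6$. Also $c=\operatorname{artanh}(s)/s\ge1+s^2/3$. Together these give

$$a\tau=1+c>2(1+q^2).\tag{B4}$$

Let $z=c(1-s^2)$, so that $c'=(1-z)/s$ and $cz=b^2/\sinh^2b$. Differentiating $a\tau=1+c$ yields

$$\frac{aa'}{b}=\frac{(1+c)(1-z)}{cs^2\,(1+c/\cosh^2a)}=\frac{1+c\,(1/b^2-1/\sinh^2b)}{1+c/\cosh^2a}.$$

From $\sinh^2b\ge b^2+b^4/3$ we get $1/b^2-1/\sinh^2b\ge1/(3+b^2)$. Equation (B3) gives $\cosh^2a>3+b^2$. Hence $a'>b/a$.

Now $\ln R=2\operatorname{artanh}(b/a)-\operatorname{artanh}\theta$. The derivatives of its two terms satisfy

$$\big[2\operatorname{artanh}(b/a)\big]'=\frac{2(a-ba')}{a^2-b^2}<\frac2a,$$

$$[\operatorname{artanh}\theta]'=\frac{\tau(1-s^2)+s(1-\tau^2)a'}{1-\tau^2s^2}\ge\frac{\tau}{1+q^2}>\frac2a,$$

where the last step is Eq. (B4). So $R$ is strictly decreasing.

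For small $\theta$ we have $s=\theta a_0/2+O(\theta^3)$. Equation (B2) then gives $b/a=\theta/2+a_0^2\theta^3/48+O(\theta^5)$, from which Eq. (15) follows.

### 3. Closed-form bound

Let $L=\operatorname{artanh}\theta_0=-\frac12\ln r$. At $\theta=\theta_0$ we have $s=\theta_0/\tau>\theta_0$, so $c>L/\theta_0$. By Eq. (B2), $b/a>\theta_0L/(\theta_0+L)$. Therefore

$$\eta_+=1-r\,\frac{a+b}{a-b}<\frac{2\theta_0^2}{\theta_0(1+\theta_0)+(1-\theta_0^2)L}=\frac{\eta_c^2}{\eta_c-r\ln r}.$$

This is the last inequality of Eq. (20).

### 4. Stability

For $M$ independent units with fixed gaps $\varepsilon_\nu>0$, the mean number $\bar n$ of excited units and the two temperatures obey closed equations. In the variables $(\bar n,\,C_1\tilde T_1/\varepsilon_1,\,C_2\tilde T_2/\varepsilon_2)$, the Jacobian is irreducible and has nonnegative off-diagonal entries. Its column sums are $0$, $-\kappa_1/C_1$ and $-\kappa_2/C_2$. By the Perron–Frobenius theorem, all its eigenvalues have negative real part.

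## C. Beyond two states: proof of Eq. (19)

Fix $0<\theta<1$. Let $\chi(\sigma)=\operatorname{artanh}(\sigma)/\sigma$, and set

$$s=\tanh b_\theta=\theta a_\theta-b_\theta,\qquad c=\chi(s),\qquad d=\chi'(s)>0 .$$

Since $\theta A=D+\phi$, Eq. (B2) shows that Eq. (19) is equivalent to

$$D\ge c\,\phi .\tag{C1}$$

We derive an inequality for each cut of the network and then integrate it over level sets. The integration step is borrowed from proofs of Cheeger's inequality [17].

### 1. A maximizer exists

Take a maximizing sequence for Eq. (5) along which $\pi$ converges, and let $V$ be the support of the limit. Each edge contributes $2\Gamma_{ij}(\pi_i+\pi_j)g/\cosh a$, which is bounded above.

By Eq. (B1), an edge with an endpoint outside $V$ contributes at most zero in the limit. On edges inside $V$, the values $b_{ij}$ stay bounded, because $g\to-\infty$ otherwise. Passing to a subsequence, we obtain a design on $V$ with value at least $\phi$.

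Suppose some states lie outside $V$. Give all of them the same large value $u_i=U$ and the same fixed $v_i>\max_Vv$. Edges among them contribute zero. The edges joining them to $V$ exist by connectedness and add a positive amount of order $Ue^{-U}$. The normalization changes only by $O(e^{-2U})$. The value would then exceed $\phi$, which is impossible. So $V$ contains every state, and the limit is a maximizer.

### 2. Cut inequality

Let $(u,v)$ be a maximizer, normalized by $\sum_ie^{-2u_i}=1$. The function

$$\Lambda=\sum_{i<j}4\Gamma_{ij}e^{-u_i-u_j}g(a_{ij},b_{ij})-\phi\sum_ie^{-2u_i}$$

is nonpositive for every design and vanishes at the maximizer.

Choose a set $S$ of states, and shift $u_i\to u_i+\xi$ and $v_i\to v_i+\zeta$ for $i\in S$. Then

$$e^{\xi}\Lambda=e^{\xi}\Lambda_{\rm out}+e^{-\xi}\Lambda_{\rm in}+G(\xi,\zeta),\qquad G=\sum_{i\in S,\,j\notin S}w_{ij}\,g(a_{ij}+\xi,\,b_{ij}+\zeta).$$

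The constants $\Lambda_{\rm in}$ and $\Lambda_{\rm out}$ collect the terms entirely inside and entirely outside $S$.

This expression has its maximum, zero, at the origin. The vanishing of its value and gradient there determines both constants and gives

$$\partial_\zeta G(0,0)=0,\qquad G(\xi,\zeta)\le G(0,0)\cosh\xi+\partial_\xi G(0,0)\sinh\xi .\tag{C2}$$

For each oriented edge define $k=\theta a-b$, $\sigma=\tanh b$ and $\hat w=w\cosh b$. The first relation in Eq. (C2) reads

$$\sum_{\rm cut}\hat w\,(k-\sigma)=0.\tag{C3}$$

In the second relation choose $(\xi,\zeta)=(-2a_\theta,-2b_\theta)$, the shift that reverses an optimal two-state transition. Let $\alpha=\cosh2a_\theta$ and $\beta=\cosh2b_\theta$. Using $\theta\sinh2a_\theta=s(\alpha-1)$ and $\sinh2b_\theta=s(\beta+1)$, we find

$$\sum_{\rm cut}\hat w\,\Big\{\alpha k\sigma-s(\alpha-1)\sigma-(k-2s)\big[\beta\sigma-s(\beta+1)\big]\Big\}\ge0 .$$

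Add $s(\beta+1)$ times Eq. (C3). The expression in braces then factorizes as $(k-s)[(\alpha-\beta)\sigma+2s(\beta+1)]$. With $\delta=\sigma-s$, the result is

$$\sum_{\rm cut}\hat w\,(k-s)(s+\lambda\delta)\ge0,\qquad \lambda=\frac{\alpha-\beta}{\alpha+\beta+2}\in(0,1).\tag{C4}$$

Now orient every edge so that $k\ge0$, and take $S=\{i:\theta u_i-v_i>y\}$. Each edge is cut, with this orientation, for $y$ in an interval of length $k$. Integrating Eqs. (C3) and (C4) over $y$ gives sums over all edges:

$$\sum\hat w\,k(k-\sigma)=0,\qquad \sum\hat w\,k(k-s)(s+\lambda\delta)\ge0 .\tag{C5}$$

### 3. Single-edge inequality

We claim that for $k\ge0$, $|\sigma|<1$ and $0\le\lambda\le1$,

$$F_\lambda\equiv\sigma^2\chi(\sigma)-ck\sigma+(c+sd)\,k(k-\sigma)-d\,k(k-s)(s+\lambda\delta)\ge0 .\tag{C6}$$

Collecting powers of $k$,

$$F_\lambda=(c-\lambda d\delta)k^2-\big[2c\sigma+(1-\lambda)sd\delta\big]k+\sigma^2\chi(\sigma),\qquad \partial_\lambda F_\lambda=-d\,k\,\delta\,(k-s).$$

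Two facts about $\chi$ on $(0,1)$ are needed. First, $\chi$ is convex, because its power series has nonnegative coefficients. Second, $1/\chi$ is concave, because its derivative $-(\sinh2b-2b)/2b^2$ decreases with $b=\operatorname{artanh}\sigma$. Their tangent lines at $s$ give

$$\chi(\sigma)\ge c+d\delta,\qquad c-d\delta\ge c^2/\chi(\sigma).\tag{C7}$$

There are three cases.

(i) If $\sigma\le0$, then $\delta<0$. All three coefficients of $F_\lambda$, as a polynomial in $k$, are nonnegative.

(ii) If $\sigma>0$ and $\delta(k-s)\ge0$, the second inequality in Eq. (C7) gives

$$F_\lambda\ge F_1\ge\frac{[ck-\sigma\chi(\sigma)]^2}{\chi(\sigma)}\ge0 .$$

(iii) If $\sigma>0$ and $\delta(k-s)<0$, the first inequality in Eq. (C7) gives

$$F_\lambda\ge F_0\ge c(k-\sigma)^2+d\,\delta\,(\sigma^2-sk).$$

Here either $k<s<\sigma$ or $\sigma<s<k$. In both situations $\delta(\sigma^2-sk)>0$.

This proves Eq. (C6).

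### 4. Completion of the proof

We have $\sum\hat w\,\sigma^2\chi(\sigma)=D$ and $\sum\hat w\,k\sigma=\phi$. Multiplying Eq. (C6) by $\hat w$, summing over edges and using Eq. (C5) gives $D\ge c\phi$. Thus Eq. (C1), or equivalently $\theta A\ge(1+c)\phi$, holds at every maximizer.

It remains to cover supporting lines at corners. By convexity, any supporting slope at $\theta$ is at least the value of $A$ at a maximizer for $\theta'<\theta$. Letting $\theta'\uparrow\theta$, and using the continuity of $c$ and $\phi$, extends the inequality to every supporting line. This proves Eq. (19).

### 5. Star networks

Consider a hub with $u=v=0$, joined to $N-1$ leaves with coupling $\Gamma$, between infinite reservoirs. The trial design $a=\frac12\ln(N-1)$, $b=1$ on every leaf shows that $\phi\to\infty$ as $N\to\infty$.

At the optimum, each leaf maximizes its own term $4\Gamma e^{-a}g(a,b)-\phi e^{-2a}$ in $\Lambda$. These terms are equal and sum to $\phi$, so each is positive. Hence $4\Gamma e^{a}g>\phi$, and Eq. (B1) forces $a\to\infty$ uniformly over the leaves.

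Stationarity in $b$ gives $\theta_0a-b=\tanh b$, so $b/a\to\theta_0$. Therefore $D/A\to\theta_0$, and Eq. (9) gives $\eta_{mP}\to0$.

## D. Fluctuating reservoirs

Let $\varrho_i(E_1,E_2,t)$ be a periodic joint density, $\mathbb E$ its expectation, and $h=-\mathbb E\ln\varrho$. We assume that $\varrho$ is positive and differentiable, that the expectations below are finite, and that boundary terms at $E_\nu=0,\infty$ vanish.

With $n_\nu=C_\nu-1$, define

$$\Phi=\Theta_*h+\sum_\nu\mathbb E\big[\Theta_\nu n_\nu\ln E_\nu-E_\nu\big].$$

We bound the two contributions of each reservoir to $\dot\Phi$, omitting the index $\nu$.

*Jumps.*—For a pair $(j,E)\leftrightarrow(i,E')$, let $\varrho_j$ and $\varrho_i$ be the densities at its two ends. Set $2a=\ln(\varrho_j/\varrho_i)$ and $2x=n\ln(E/E')$. The net current is

$$J=\Gamma_{ij}(\varrho_i+\varrho_j)\frac{\sinh(a-x)}{\cosh a}.$$

The pair contributes $J(E-E')-2J(\Theta x-\Theta_*a)$ to $\dot\Phi$. Write $x=a-b$ for the hot reservoir and $x=a+b$ for the cold one. In both cases,

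$$2J(\Theta x-\Theta_*a)=2\Theta\,\Gamma_{ij}(\varrho_i+\varrho_j)\frac{g(a,b)}{\cosh a}\le2\Theta\,\Gamma_{ij}(\varrho_i+\varrho_j)f(\theta).$$

After summing over edges and integrating over energies, the jumps contribute at least $\dot Q-2\gamma\Theta f(\theta)$.

*Thermostat.*—Let $\ell=\partial_E\ln\varrho$. The probability current of Eq. (21) is $(\kappa T/C)\,E\varrho\,(n/E-1/T-\ell)$. Its contribution to $\dot\Phi$ is

$$\frac{\kappa T}{C}\,\mathbb E\Big[E\Big(\frac nE-\frac1T-\ell\Big)\Big(\frac{\Theta n}{E}-1-\Theta_*\ell\Big)\Big].$$

Integration by parts gives $\mathbb E[\ell]=0$ and $\mathbb E[E\ell]=-1$. With these identities, the contribution equals

$$\frac{\kappa T}{C}\,\mathbb E\Big[E\Big(\sqrt{\Theta_*}\,\ell-\frac{n\sqrt\Theta}{E}+\frac1{\sqrt T}\Big)^2\Big]-\frac\kappa C\Big[n\big(\sqrt T-\sqrt\Theta\big)^2+\big(\sqrt T-\sqrt{\Theta_*}\big)^2\Big].$$

Dropping the nonnegative first term and using $\langle\dot\Phi\rangle=0$, we obtain

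$$P\le2\gamma(\Theta_1+\Theta_2)f(\theta)+\sum_\nu\frac{\kappa_\nu}{C_\nu}\Big[(C_\nu-1)\big(\sqrt{T_\nu}-\sqrt{\Theta_\nu}\big)^2+\big(\sqrt{T_\nu}-\sqrt{\Theta_*}\big)^2\Big].$$

For $M$ interacting units, $2\gamma f=\phi$. Choose $\Theta_\nu$ as in Eq. (8), so that $T_1\le\Theta_*\le T_2$. Comparison with Eq. (6) then gives Eq. (22).
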